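\documentclass[a4paper,11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\title{\textsf{An elementary proof of Nagaoka's theorem\\ in the Holstein-Hubbard model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nb}{N_{\mathrm{b}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\HH}{H_{\mathrm{H}}}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{define}{Definition}[section]
\newtheorem{Thm}[define]{Theorem}
\newtheorem{Prop}[define]{Proposition}
\newtheorem{lemm}[define]{Lemma}
\newtheorem{rem}[define]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyao's theorem that Nagaoka's ferromagnetism persists in the Holstein-Hubbard model. After all phonon operators are shifted by one large constant, the Hamiltonian is a connected matrix with nonpositive off-diagonal entries in the occupation number basis. The theorem can then be read off from the eigenvalue equation. Short proofs of the companion theorem for the quantized radiation field and of the limit $U\to\infty$ are included.
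\end{abstract}

\section{Introduction}

Few mechanisms of itinerant ferromagnetism are understood rigorously. The oldest is due to Nagaoka \cite{Nagaoka} and Thouless \cite{Thouless}: in the Hubbard model with infinite repulsion, the motion of a single hole aligns all the spins. Tasaki \cite{Tasaki1,Tasaki2} generalized this result and showed that it follows from the Perron-Frobenius theorem for a finite matrix.

Miyao \cite{Miyao1} proved that the conclusion survives a coupling of any strength to Holstein phonons, or to the quantized radiation field. For phonons, his proof applies the Lang-Firsov transformation and passes to the Schr\"odinger representation. It then shows that the heat semigroup improves positivity with respect to a self-dual cone, using the Trotter-Kato formula, a perturbation theorem of Faris type and the ergodicity of a Duhamel expansion.

The aim of this paper is to show that the phonon theorem needs none of these tools. The hopping term already has the right sign in Tasaki's basis, so we leave it alone. The only obstacle is the coefficient of $b_y+b_y^*$, which depends on the position of the hole and may be positive, negative or zero. Substitute $b_y=d_y-\theta$, where $\theta$ is a \emph{number}. The free phonon energy then produces the term $-\omega\theta(d_y+d_y^*)$, and for large $\theta$ this term outweighs the interaction. Thus every off-diagonal entry becomes nonpositive, and every move that adds or removes a phonon has a strictly negative amplitude. It follows that a real ground state with fixed $S^{(3)}$ has one strict sign. Such a vector is not annihilated by $S^{(+)}$ unless all spins are up, and this gives the theorem.

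Let us describe the related work. Miyao rederived both theorems within a theory of stability classes \cite{Miyao2}, treated the phonon theorem by standard forms of von Neumann algebras \cite{Miyao3}, and obtained positive temperature versions by path integrals \cite{Miyao4}. Recently, Katsura and Miyao \cite{KM} studied an extended Hubbard model at finite $U$, using the Lang-Firsov transformation for phonons and a comparison with a one-hole polaron.

Several of our ingredients are borrowed. The electronic basis is Tasaki's. Positivity in the occupation number representation, for a coupling of fixed sign, is familiar from Fr\"ohlich's work \cite{Frohlich}; see also \cite{Miyao5}. Lemma \ref{Plus} is a standard step in Perron-Frobenius theory, cf.\ \cite[Section XIII.12]{RS4}. Reading the total spin from the signs of a ground state goes back to Lieb and Mattis \cite{LM}, and Lemma \ref{Spin} is a variant of the arguments in \cite{Tasaki2,Miyao1}. For photons we keep the idea of \cite{Miyao1}, earlier used for the Pauli-Fierz model \cite{Hiroshima}, of representing the Peierls factors as translations, and we combine it with the Birman-Schwinger reformulation. Shifted oscillator bases are common in numerical work, e.g., \cite{Guo}. Our contribution is to use a deliberately excessive shift to fix all the signs, which we have not seen elsewhere, and to draw the resulting short proof from it.

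The paper is arranged as follows. Section \ref{Results} states the theorems, all of which are known. Section \ref{Limit} treats the limit $U\to\infty$. Section \ref{Signs} contains three small lemmas. The main result, Theorem \ref{Holstein}, is proved in Section \ref{PfHol}, and its photon counterpart in Section \ref{PfRad}. Apart from textbook facts, recalled where they are used, the proofs are self-contained.

\section{Results}\label{Results}

\subsection{The setting of Nagaoka's theorem}

Let $\Lambda$ be a finite set. On the $N$-electron space $\E_{\mathrm{el}}=\wedge^N(\ell^2(\Lambda)\oplus\ell^2(\Lambda))$, consider
\begin{align}
\HH=\sum_{x,y\in\Lambda}\sum_{\sigma=\uparrow,\downarrow}t_{xy}c_{x\sigma}^*c_{y\sigma}
+U\sum_{x\in\Lambda}n_{x\uparrow}n_{x\downarrow}+\sum_{x\neq y}U_{xy}n_xn_y .
\end{align}
Here $c_{x\sigma}$ annihilates an electron, $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $n_x=n_{x\uparrow}+n_{x\downarrow}$. Our standing hypotheses are those of \cite{Miyao1}:
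\begin{flushleft}
{\bf (A. 1)} $t_{xy}=t_{yx}\in\R$ and $U_{xy}=U_{yx}\in\R$.\medskip\\
{\bf (A. 2)} Every $t_{xy}$ is nonnegative.\medskip\\
{\bf (A. 3)} There is one hole: $N=|\Lambda|-1$.
\end{flushleft}
Put $P=\prod_x(1-n_{x\uparrow}n_{x\downarrow})$ and $\E=P\E_{\mathrm{el}}$. The spin operators
\begin{align}
S^{(3)}=\frac12\sum_x(n_{x\uparrow}-n_{x\downarrow}),\qquad
S^{(+)}=\sum_xc_{x\uparrow}^*c_{x\downarrow},\qquad S^{(-)}=(S^{(+)})^*
\end{align}
commute with $P$ and with all the Hamiltonians in this paper. A {\it multiplet of spin $S$} is an irreducible subspace for these operators of dimension $2S+1$. Its vectors have total spin $S$.

Let $\Conf$ be the set of $\alpha\in\{\uparrow,0,\downarrow\}^{\Lambda}$ with exactly one zero entry, and let $x(\alpha)$ be the site of that entry. Let $\Conf_M$ consist of those $\alpha\in\Conf$ with $N/2+M$ up spins, where $M=-N/2,\dots,N/2$. For $y\neq x(\alpha)$, we obtain $\alpha^y$ from $\alpha$ by exchanging the entries at $x(\alpha)$ and $y$.

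\begin{define}[Connectivity condition]{\rm
Call $\alpha$ and $\alpha^y$ {\it neighbors} if $t_{x(\alpha)y}\neq0$. The {\it connectivity condition} requires that, with this adjacency, each $\Conf_M$ be a connected graph. $\diamondsuit$
}\end{define}

See \cite{Tasaki2,BSL} for lattices with this property. Tasaki's theorem says that, under these hypotheses, the ground states of $P\HH P$ on $\E$ form one multiplet of spin $N/2$. We do not use it; it is the case $g_{xy}=0$ of Theorem \ref{Holstein}.

\subsection{Stability I: Phonons}

Let $\mathfrak{F}$ be the bosonic Fock space over $\ell^2(\Lambda)$, with annihilation operators $b_y$ and number operator $\Nb=\sum_yb_y^*b_y$. For $\omega>0$, the Holstein-Hubbard Hamiltonian on $\E_{\mathrm{el}}\otimes\mathfrak{F}$ is
\begin{align}
H=\HH+\sum_{x,y\in\Lambda}g_{xy}n_x(b_y^*+b_y)+\omega\Nb ,
\end{align}
where
\begin{flushleft}
{\bf (A. 4)} $g_{xy}=g_{yx}\in\R$.
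\end{flushleft}
Let $H_\infty$ be the operator $PH^{U=0}P$ on $\E\otimes\mathfrak{F}$. The operators $b_y$ and $b_y^*$ are infinitesimally $\Nb$-bounded. Hence, by the Kato-Rellich theorem \cite[Theorem X.12]{RS2}, $H$ and $H_\infty$ are self-adjoint on $\dom(\Nb)$ and bounded below. Their resolvents are compact, because that of $\Nb$ is.

\begin{Thm}[\cite{Miyao1}]\label{LimHol}
Under {\bf (A. 1)}--{\bf (A. 4)}, for each $z\in\C\setminus\R$,
\[
\|(H-z)^{-1}-(H_\infty-z)^{-1}P\|\to0\qquad(U\to\infty).
\]
\end{Thm}

\begin{Thm}[\cite{Miyao1}]\label{Holstein}
Under {\bf (A. 1)}--{\bf (A. 4)} and the connectivity condition, the ground states of $H_\infty$ form exactly one multiplet, and its spin is $S=(|\Lambda|-1)/2$.
\end{Thm}

\subsection{Stability II: Photons}

Now let $\Lambda\subset V=[-L/2,L/2]^3$ and $V^*=(\frac{2\pi}{L}\mathbb{Z})^3$. Let $\mathfrak{R}$ be the bosonic Fock space over $\ell^2(V^*\times\{1,2\})$, with annihilation operators $a(k,\lambda)$. Fix a cutoff $0<\kappa<\infty$ and set
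\begin{align}
\Hf&=\sum_{k,\lambda}\omega(k)a(k,\lambda)^*a(k,\lambda),\\
A(r)&=\sum_{|k|\le\kappa}\sum_{\lambda=1,2}\frac{\varepsilon(k,\lambda)}{\sqrt{2|V|\omega(k)}}
\big(e^{ik\cdot r}a(k,\lambda)+e^{-ik\cdot r}a(k,\lambda)^*\big).
\end{align}
Here $\omega(k)=|k|$ for $k\neq0$ and $\omega(0)=m_0>0$. The polarizations are
\begin{align}\label{Pol}
\varepsilon(k,1)=\frac{(k_2,-k_1,0)}{\sqrt{k_1^2+k_2^2}},\qquad
\varepsilon(k,2)=\frac{k}{|k|}\wedge\varepsilon(k,1),
\end{align}
and both are taken to be zero when $k_1=k_2=0$. Choose piecewise smooth curves $C_{xy}$ from $x$ to $y$, such that $C_{yx}$ is the reversal of $C_{xy}$ and $C_{xx}$ is constant; straight segments are an example. On $\E_{\mathrm{el}}\otimes\mathfrak{R}$, define
\begin{align}
\mathsf{H}=\sum_{x,y,\sigma}t_{xy}\,e^{i\int_{C_{xy}}dr\cdot A(r)}c_{x\sigma}^*c_{y\sigma}
+U\sum_xn_{x\uparrow}n_{x\downarrow}+\sum_{x\neq y}U_{xy}n_xn_y+\Hf ,
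\end{align}
and let $\mathsf{H}_\infty$ be $P\mathsf{H}^{U=0}P$ on $\E\otimes\mathfrak{R}$. Both operators are bounded symmetric perturbations of $\Hf$.

\begin{Thm}[\cite{Miyao1}]\label{LimRad}
Under {\bf (A. 1)}--{\bf (A. 3)}, for each $z\in\C\setminus\R$,
\[
\|(\mathsf{H}-z)^{-1}-(\mathsf{H}_\infty-z)^{-1}P\|\to0\qquad(U\to\infty).
\]
\end{Thm}

\begin{Thm}[\cite{Miyao1}]\label{Radiation}
Under {\bf (A. 1)}--{\bf (A. 3)} and the connectivity condition, the ground states of $\mathsf{H}_\infty$ form exactly one multiplet, and its spin is $S=(|\Lambda|-1)/2$.
\end{Thm}

\section{Proof of Theorems \ref{LimHol} and \ref{LimRad}}\label{Limit}

We write the proof for $H$; it applies unchanged to $\mathsf{H}$. Let $T$ be the hopping term. It is bounded, and all other terms commute with $P$. Put $P^\perp=1-P$, $e_0=\inf\mathrm{spec}(H^{U=0})$ and $\delta=|\mathrm{Im}\,z|$, and let $U>0$.

Take a unit vector $\varphi$ and set $\psi=(H-z)^{-1}\varphi$, so that $\|\psi\|\le\delta^{-1}$. Since $\sum_xn_{x\uparrow}n_{x\downarrow}\ge P^\perp$, we have
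\begin{align}
U\|P^\perp\psi\|^2\le\la\psi|(H-e_0)\psi\ra\le\delta^{-1}+|z-e_0|\delta^{-2}.
\end{align}
Applying $P$ to $(H-z)\psi=\varphi$ gives $(H_\infty-z)P\psi=P\varphi-PTP^\perp\psi$. Therefore
\begin{align}
\|\psi-(H_\infty-z)^{-1}P\varphi\|\le(1+\delta^{-1}\|T\|)\|P^\perp\psi\|=O(U^{-1/2}),
\end{align}
uniformly in $\varphi$. $\Box$

\section{Signs and total spin}\label{Signs}

\subsection{Tasaki's basis}

Number the sites $1,\dots,|\Lambda|$, and let $\Omega$ be the fermionic vacuum. The vectors
\begin{align}
|\alpha\ra=(-1)^{x(\alpha)}\prod_{z\neq x(\alpha)}c_{z\alpha_z}^*\,\Omega\qquad(\alpha\in\Conf),
\end{align}
with the factors in increasing order of $z$, form an orthonormal basis of $\E$. For a $\sigma$-finite measure space $Y$, we use it to identify $\E\otimes L^2(Y)$ with $L^2(\Conf\times Y)$. Then $S^{(3)}\psi=M\psi$ means that $\psi$ is supported on $\Conf_M\times Y$.

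\begin{lemm}\label{Basis}
Let $\alpha\in\Conf$ and $x=x(\alpha)$.
\begin{itemize}
\item[{\rm (i)}] For $w\neq y$, the vector $P\sum_\sigma c_{w\sigma}^*c_{y\sigma}|\alpha\ra$ equals $-|\alpha^y\ra$ if $w=x$, and vanishes otherwise.
\item[{\rm (ii)}] $S^{(+)}|\alpha\ra$ is the sum of the $|\beta\ra$ such that $\beta$ arises from $\alpha$ by turning one down spin up.
\end{itemize}
\end{lemm}
{\it Proof.} The operator $c_{w\tau}^*c_{y\sigma}$ replaces the factor $c_{y\sigma}^*$ by $c_{w\tau}^*$ in the same position, and gives zero if that factor is absent. This proves (ii). In (i), a hop onto an occupied site gives zero or is removed by $P$. If $w=x$, restoring the order takes $|x-y|-1$ transpositions, and $(-1)^x(-1)^{|x-y|-1}=-(-1)^y$. $\Box$
\medskip

The terms $\sum_zt_{zz}n_z+\sum_{z\neq w}U_{zw}n_zn_w$ are diagonal in this basis. We denote their real eigenvalue on $|\alpha\ra$ by $v(\alpha)$.

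\subsection{Two lemmas on signs}

For a real function $\psi$, write $\psi_\pm=\max(\pm\psi,0)$.

\begin{lemm}\label{Plus}
Let $B\ge0$ be self-adjoint in an $L^2$-space, and let $\psi$ be real with $B\psi=0$. If $\psi_\pm\in\dom(B)$ and $\la\psi_+|B\psi_-\ra\le0$, then $B\psi_+=0$.
\end{lemm}
{\it Proof.} $\|B^{1/2}\psi_+\|^2=\la\psi_+|B\psi_+\ra=\la\psi_+|B\psi_-\ra\le0$. $\Box$

\begin{lemm}\label{Spin}
Let $\G\neq\{0\}$ be a finite-dimensional subspace of $L^2(\Conf\times Y)$, invariant under complex conjugation and the spin operators. Suppose that
\begin{itemize}
\item[$(*)$] if $\psi\in\G\setminus\{0\}$ is real and $S^{(3)}\psi=M\psi$, then $\psi$ or $-\psi$ is strictly positive a.e.\ on $\Conf_M\times Y$.
\end{itemize}
Then $\G$ is a single multiplet of spin $N/2$.
\end{lemm}
{\it Proof.} By the theory of angular momentum, $\G$ is a direct sum of multiplets, and the number with spin $S$ is the dimension of
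\[
\G_S=\{\psi\in\G\,|\,S^{(3)}\psi=S\psi,\ S^{(+)}\psi=0\}.
\]
Since $S^{(3)}$ and $S^{(+)}$ are real, $\G_S$ has an orthonormal basis of real vectors. By $(*)$, we may take them strictly positive on $\Conf_S\times Y$. Two such vectors cannot be orthogonal, so $\dim\G_S\le1$. If $S<N/2$, every $\alpha\in\Conf_S$ has a down spin. Lemma \ref{Basis} (ii) then shows that $S^{(+)}$ does not annihilate a strictly positive vector, so $\G_S=\{0\}$. $\Box$

\section{Proof of Theorem \ref{Holstein}}\label{PfHol}

\subsection{A constant shift of the phonons}

On $|\alpha\ra\otimes\mathfrak{F}$, the coefficient of $b_y^*+b_y$ in $H_\infty$ is the number $g_y(\alpha)=\sum_{z\neq x(\alpha)}g_{zy}$. Fix a real $\theta$ so large that
\begin{align}
\gamma_y(\alpha):=\omega\theta-g_y(\alpha)>0\qquad\mbox{for all $y\in\Lambda$, $\alpha\in\Conf$},
\end{align}
and put $d_y=b_y+\theta$. Then
\begin{align}\label{Shift}
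\omega b_y^*b_y+g_y(\alpha)(b_y^*+b_y)
=\omega d_y^*d_y-\gamma_y(\alpha)(d_y^*+d_y)+\omega\theta^2-2\theta g_y(\alpha).
\end{align}
The $d_y$ are conjugate to the $b_y$ by the Weyl unitary $\exp\{\theta\sum_y(b_y-b_y^*)\}$, which preserves $\dom(\Nb)$. We use their occupation number basis, indexed by $m\in Y:=\N^\Lambda$, where $\N=\{0,1,2,\dots\}$. Writing $|m|=\sum_ym_y$, we have
\begin{align}\label{Dom}
\dom(H_\infty)=\Big\{\psi\in\ell^2(\Conf\times Y)\,\Big|\,\sum_{\alpha,m}|m|^2|\psi(\alpha,m)|^2<\infty\Big\}.
\end{align}
By Lemma \ref{Basis} (i) and (\ref{Shift}),
\begin{align}\label{Matrix}
(H_\infty\psi)(\alpha,m)={}&\big(\tilde v(\alpha)+\omega|m|\big)\psi(\alpha,m)-\sum_{y\neq x(\alpha)}t_{x(\alpha)y}\,\psi(\alpha^y,m)\nonumber\\
&-\sum_y\gamma_y(\alpha)\Big\{\sqrt{m_y+1}\,\psi(\alpha,m+e_y)+\sqrt{m_y}\,\psi(\alpha,m-e_y)\Big\}.
\end{align}
Here $\tilde v(\alpha)=v(\alpha)+\sum_y(\omega\theta^2-2\theta g_y(\alpha))$, $e_y$ is the unit vector at $y$, and the last summand in the braces is absent when $m_y=0$. Thus $H_\infty$ is a real matrix with nonpositive off-diagonal entries.

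\subsection{Completion of proof of Theorem \ref{Holstein}}

Let $E=\inf\mathrm{spec}(H_\infty)$, $B=H_\infty-E$ and $\G=\ker B$. Since the resolvent is compact, $\G$ is nonzero and finite-dimensional. It is invariant under complex conjugation and the spin operators. By Lemma \ref{Spin}, it remains to verify $(*)$.

Let $\psi\in\G\setminus\{0\}$ be real and supported on $\Conf_M\times Y$. Changing its sign if necessary, assume $\psi_+\neq0$. By (\ref{Dom}), $\psi_\pm\in\dom(B)$. Wherever $\psi_+>0$, we have $\psi_-=0$, and hence $B\psi_-\le0$ by (\ref{Matrix}). So $\la\psi_+|B\psi_-\ra\le0$, and Lemma \ref{Plus} gives $B\psi_+=0$.

Suppose that $\psi_+(\alpha,m)=0$ at some point of $\Conf_M\times Y$. By (\ref{Matrix}), $(B\psi_+)(\alpha,m)$ is then a sum of nonpositive terms, so each of them vanishes. That is, $\psi_+$ vanishes at $(\beta,m)$ for every neighbor $\beta$ of $\alpha$, and at every point $(\alpha,m\pm e_y)$ of $\Conf_M\times Y$. By the connectivity condition, these moves reach all of $\Conf_M\times Y$, which contradicts $\psi_+\neq0$. Hence $\psi>0$ on $\Conf_M\times Y$. $\Box$

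\begin{rem}{\rm
The symmetry of $g_{xy}$ was not used. The same proof covers any finite number of phonon modes with arbitrary positive frequencies and arbitrary real linear couplings to the $n_x$. $\diamondsuit$
}\end{rem}

\section{Proof of Theorem \ref{Radiation}}\label{PfRad}

\subsection{The Peierls factors as translations}

Only the finitely many modes with $|k|\le\kappa$ and $(k_1,k_2)\neq(0,0)$ occur in $A(r)$. The other modes decouple and have positive frequencies, so they are in their vacuum in every ground state. We discard them, and denote by $\nu$ the number of remaining modes.

By (\ref{Pol}), $\varepsilon(-k,\lambda)=(-1)^\lambda\varepsilon(k,\lambda)$. For each pair $\{k,-k\}$ and each $\lambda$, put $a=a(k,\lambda)$ and $a'=(-1)^\lambda a(-k,\lambda)$. Then
\begin{align}
e^{ik\cdot r}a+e^{-ik\cdot r}a'=\cos(k\cdot r)\,(a+a')+\sin(k\cdot r)\,i(a-a').
\end{align}
Take $(a+a')/\sqrt2$ and $i(a-a')/\sqrt2$ as new annihilation operators, and list all of them as $a_1,\dots,a_\nu$. This unitary change of modes gives
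\begin{align}
\Hf=\sum_j\omega_ja_j^*a_j,\qquad A(r)=\sum_ju_j(r)(a_j+a_j^*),
\end{align}
with $\omega_j>0$ and smooth functions $u_j$ taking values in $\R^3$.

Represent $a_j=(p_j-iq_j)/\sqrt2$ on $L^2(Y)$, where now $Y=\R^\nu$ (a point if $\nu=0$) and $p_j=-i\partial/\partial q_j$. Then $\Hf=\frac12\sum_j\omega_j(p_j^2+q_j^2-1)$, and $\int_{C_{xy}}dr\cdot A(r)=\xi_{xy}\cdot p$ for some $\xi_{xy}\in\R^\nu$. Its exponential is a translation, so Lemma \ref{Basis} (i) yields
\begin{align}\label{RadMatrix}
(\mathsf{H}_\infty\psi)(\alpha,q)=\big((\Hf+v(\alpha))\psi\big)(\alpha,q)-\sum_{y\neq x(\alpha)}t_{x(\alpha)y}\,\psi(\alpha^y,q+\xi_{yx(\alpha)}).
\end{align}
This operator is real and has compact resolvent. Let $E$ be its lowest eigenvalue and $\G$ the corresponding eigenspace. Once more, only $(*)$ has to be verified.

\subsection{Completion of proof of Theorem \ref{Radiation}}

Choose $\mu>0$ with $\mu+E>\max_\alpha v(\alpha)$, and define $W$ by $\mathsf{H}_\infty-E=\Hf+\mu-W$. By (\ref{RadMatrix}), $W$ is bounded and self-adjoint. Moreover, $(W\psi)(\beta,\cdot)$ is a combination, with strictly positive coefficients, of $\psi(\beta,\cdot)$ and of translates of $\psi(\alpha,\cdot)$ for all neighbors $\alpha$ of $\beta$.

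Mehler's formula states that, in one variable, $e^{-s(p^2+q^2)/2}$ has the strictly positive kernel
\[
(2\pi\sinh s)^{-1/2}\exp\Big\{-\frac{(q^2+q'^2)\cosh s-2qq'}{2\sinh s}\Big\}\qquad(s>0).
\]
Consequently, the operator
\begin{align}
G=(\Hf+\mu)^{-1/2}=\int_0^\infty(\pi s)^{-1/2}e^{-s\mu}e^{-s\Hf}\,ds
\end{align}
maps each nonzero nonnegative function in $L^2(Y)$ to an a.e.\ strictly positive one. The bounded operator $K=GWG$ therefore preserves nonnegative functions. Also $1-K\ge0$, because $\la f|(1-K)f\ra=\la Gf|(\mathsf{H}_\infty-E)Gf\ra$ for $f$ in the dense set $\dom(G^{-1})$.

Let $\psi\in\G\setminus\{0\}$ be real and supported on $\Conf_M\times Y$. So is $f=G^{-1}\psi$ real and supported there, and $Kf=GW\psi=G(\Hf+\mu)\psi=f$. We may assume $f_+\neq0$. Since
\[
\la f_+|(1-K)f_-\ra=-\la f_+|Kf_-\ra\le0,
\]
Lemma \ref{Plus} gives $f_+=GWGf_+$. If $f_+(\alpha,\cdot)\neq0$, this equation shows that $f_+(\beta,\cdot)>0$ a.e.\ for $\beta=\alpha$ and for every neighbor $\beta$ of $\alpha$. By the connectivity condition, $f>0$ a.e.\ on $\Conf_M\times Y$, and the same then holds for $\psi=Gf$. This is $(*)$, and Lemma \ref{Spin} finishes the proof. $\Box$

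\end{document}
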